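\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tj}{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\rad}{rad}

\title{Coisotropic Reductions and Achirality of Stabilizer Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Stabilizer codes on oscillators and rotors realize every abelian anyon theory given by a $K$-matrix of signature zero. Qi and Shirley conjectured that they realize no others. We prove this for planar topological codes without assuming translation invariance. More generally, we show that the anyons of every such code, even if there are infinitely many, are obtained by condensing bosons in an $\R^n$ gauge theory, up to transparent bosons. The same argument proves the conjecture that stabilizer codes on qudits and Majorana modes only realize anyon theories with a gapped boundary, which was known for translation-invariant codes on qudits.
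\end{abstract}

\tableofcontents

\section{Introduction}

A bosonic abelian anyon theory is a finite abelian group $A$ with a non-degenerate quadratic form $\theta\colon A\to\R/\Z$, the topological spin. It determines a chiral central charge $c\in\Z/8$ by
\[
 \sum_{a\in A}e^{2\pi i\theta(a)}=\sqrt{|A|}\;e^{2\pi i c/8}.
\]
The simplest lattice models with such anyons are stabilizer codes, whose ground states are fixed by a group of commuting displacement operators. Which theories they realize depends on the local degrees of freedom.
\smallskip

On qudits, every theory with a Lagrangian subgroup, that is, with a gapped boundary, has a stabilizer model \cite{ECDSTW}. The same holds for fermionic theories if Majorana modes are allowed \cite{Sun}. The converse is conjectured in both cases, see \cite[Sec.~I]{QS}. Ruba and Yang proved it for translation-invariant codes on qudits \cite{RY2}.

On continuous variables one can do more. Magdalena de la Fuente, Ellison, Cheng and Williamson \cite{MECW} condensed bosons in a lattice $\R$ gauge theory and obtained codes for theories with no gapped boundary, such as $U(1)_2\times U(1)_{-4}$. Qi and Shirley \cite{QS} extended the construction to all \emph{achiral} theories, meaning those given by a $K$-matrix of signature zero. They conjectured that no other abelian theory is realized by a stabilizer code on continuous variables.
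\medskip

In this paper, we prove both conjectures. Our codes need not be periodic. We only ask that they carry the same topological order everywhere: every anyon can be placed near every point, and neutral clusters of excitations can be created locally (Definition~\ref{def:code}). From the phase space $P(U)$ of a large rectangle we form the hyperbolic group $H=P(U)\times P(U)$, and we construct a closed isotropic subgroup $J\subset H$ such that
\[
 A/\rad A\;\cong\;J^\perp/J .
\]
Here $\rad A$ is the group of anyons which braid trivially with all others. It vanishes if $A$ is countable. For oscillators, $H$ is the group of dyons of an $\R^n$ gauge theory, and we obtain achirality (Theorem~\ref{thm:achiral}). For qudits and Majorana modes, $H$ is finite, and we obtain a Lagrangian subgroup (Theorem~\ref{thm:gapped}).

\subsection{Content of the paper}
In the second section, we define topological stabilizer codes and collect a few ways of cutting operators and syndromes.
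\smallskip

In the third section, we fix a rectangle with three windows on its upper side. We use it to define the hyperbolic group $H$, a coisotropic subgroup of $H$, and the T-junctions which compute the spin.
\smallskip

In the fourth section, we decompose this coisotropic subgroup into T-junctions and two isotropic pieces, and deduce the main results. The appendix shows that our hypotheses hold automatically for periodic codes with finitely many anyons.

\subsection{Related and future work}

\subsubsection{Codes on qudits}
Translation-invariant planar codes were classified by Bomb\'in \cite{Bombin} for qubits, under an achirality assumption, and by Haah \cite{Haah} for qudits of prime dimension, using \cite{HFH}. The work closest to ours is that of Ruba and Yang \cite{RY1,RY2}. They treat all qudit dimensions through the Witt theory of boundary modules over Laurent polynomial rings, and we use their definition of the anyon group. Behind these results is the principle of algebraic $L$-theory that a skew form over the plane, cut twice, leaves a symmetric form \cite{Ranicki}. Our proof follows this principle, but uses no $L$-theory.

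\subsubsection{Infinite-dimensional sites}
Kitaev argued that commuting Hamiltonians carry no chiral energy current \cite{Kitaev}, which is a physical reason to expect achirality. Such arguments need care when the sites are infinite-dimensional. For example, the Hall conductance vanishes for commuting projectors on qudits \cite{KF}, but DeMarco and Wen gave a rotor model where it does not \cite{DW}. In our setting the difficulty is that a sum of closed subgroups need not be closed, see Remark~\ref{rem:closed}. Stabilizer codes over general locally compact phase spaces are studied in \cite{CA}.

\subsubsection{Invertible phases}
Our results concern anyon theories, so they do not see invertible phases. For bosons they determine $c$ modulo $8$. For fermions on continuous variables, achirality places no condition on the anyons, since one can add entries $\pm1$ to an odd $K$-matrix. It would be interesting to refine the statement in this case by including fluxes of fermion parity. We do not do so here.

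\section{Topological Stabilizer Codes}

We write $\T=\R/\Z$. We will use the following standard facts about second countable locally compact abelian groups \cite{HR}. A character of a closed subgroup extends to the whole group. The double annihilator of a subgroup is its closure. A continuous surjective homomorphism is open, and an open subgroup is closed.

For $X\subset\R^2$, the closed $\varepsilon$-neighbourhood of $X$ is denoted by $X^\varepsilon$.

\subsection{Phase Spaces and Reductions}

\begin{definition}
A \textbf{phase space} is a finite orthogonal sum of the following groups, each with its skew-symmetric $\T$-valued pairing $\omega((a,b),(a',b'))$:
\begin{itemize}[nosep]
 \item an oscillator $\R^2$ or a rotor $\Z\times\T$, with $ab'-a'b$,
 \item a qudit $(\Z/d)^2$, with $(ab'-a'b)/d$,
 \item a pair of Majorana modes $(\Z/2)^2$, with $(aa'+bb')/2$.
\end{itemize}
It is \textbf{bosonic} if there are no Majorana modes. In that case $\omega(p,p)=0$ for all $p$.
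\end{definition}

Elements of a phase space are displacement operators up to a phase, and $e^{2\pi i\omega}$ is their graded commutator. The pairing identifies a phase space with its Pontryagin dual.

For any such self-duality, skew or symmetric, we call a subgroup $J$ \textbf{isotropic} if $J\subset J^\perp$, \textbf{coisotropic} if $J^\perp\subset J$, and \textbf{Lagrangian} if $J=J^\perp$. If $J$ is closed and isotropic, the pairing descends to the \textbf{reduction} $J^\perp/J$. The next lemma is classical in symplectic linear algebra \cite[Lecture~3]{Weinstein}.

\begin{lemma}\label{lem:reduced}
Let $J$ be isotropic and $L$ Lagrangian in a finite self-dual group. Then the image of $L\cap J^\perp$ in $J^\perp/J$ is Lagrangian.
\end{lemma}
\begin{proof}
We have $(L\cap J^\perp)^\perp\cap J^\perp=(L+J)\cap J^\perp=(L\cap J^\perp)+J$.
\end{proof}

\subsection{Codes and Anyons}

Fix a locally finite set of sites in $\R^2$ and a phase space $P_v$ at each site $v$. Put $P(X)=\bigoplus_{v\in X}P_v$ and $P=P(\R^2)$. We call elements of $P$ \textbf{operators}. They have finite support, and $p|_X$ denotes the component of $p$ in $P(X)$.

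Let $S\subset P$ be a subgroup, whose elements we call \textbf{stabilizers}, and fix $r>0$. Put $S(X)=S\cap P(X)$, and $S_z=S(\{z\}^r)$ for $z\in\R^2$. A \textbf{syndrome} is a homomorphism $\sigma\colon S\to\T$ which is continuous on each $S_z$ and whose support
\[
 \supp\sigma=\{z\in\R^2\mid \sigma(S_z)\neq0\}
\]
is bounded. An operator $p$ has the syndrome $\partial p=\omega(p,-)|_S$, supported in $(\supp p)^r$. Syndromes of this form are called \textbf{neutral}. The \textbf{anyon group} is
\[
 A=\{\text{syndromes}\}/\{\text{neutral syndromes}\}.
\]

\begin{definition}\label{def:code}
The group $S$ is a \textbf{topological stabilizer code} if the following hold for some $\ell\ge r$.
\begin{enumerate}[label=(C\arabic*)]
 \item\label{C1} $S=S^\perp$, and $S$ is generated by the groups $S_z$.
 \item\label{C2} A neutral syndrome supported in a connected set $X$ equals $\partial p$ for some $p\in P(X^\ell)$.
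 \item\label{C3} For every $z\in\R^2$, every class in $A$ has a representative supported in $\{z\}^\ell$.
\end{enumerate}
\end{definition}

Condition \ref{C1} says that the stabilizers are local and that there are no local logical operators. The other two conditions say that anyons can be placed and moved at a uniform length scale. For periodic codes with finitely many anyons they follow from \ref{C1}, see Proposition~\ref{prop:periodic}. They also hold for the toric code with gauge group $\R$, where $A=\R^2$. Up to a change of $r$ and $\ell$, all three are preserved by automorphisms of $(P,\omega)$ of bounded range, periodic or not.

Rotors and qudits can be encoded in oscillators, as in \cite{GKP}.

\begin{lemma}\label{lem:encode}
Any of the rotors and qudits of a topological stabilizer code can be replaced by oscillators, without changing the anyon group or the commutators of the original operators.
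\end{lemma}
\begin{proof}
A rotor and a qudit are the reductions $\Lambda^\perp/\Lambda$ of $\R^2$ for $\Lambda=0\times\Z$ and $\Lambda=\sqrt d\,\Z^2$. Write $P_v=\Lambda_v^\perp/\Lambda_v$ accordingly, and let $\tilde S\subset\bigoplus_v\Lambda_v^\perp$ be the preimage of $S$. It satisfies \ref{C1}.

The restriction of a syndrome $\sigma$ of $\tilde S$ to $\bigoplus_v\Lambda_v$ is given by an operator $p$ supported in $\supp\sigma$, and $\sigma-\partial p$ is a syndrome of $S$. An operator whose syndrome vanishes on $\bigoplus_v\Lambda_v$ lies in $\bigoplus_v\Lambda_v^\perp$. Hence the two anyon groups agree, and \ref{C2} and \ref{C3} hold with $\ell+r$ in place of $\ell$.
\end{proof}

\emph{From now on, $S$ is a topological stabilizer code without rotors, and we rescale the plane so that $r\le\ell=\frac1{10}$.} For bounded $X$, the group $P(X)$ is the product of a finite-dimensional real vector space and a finite group, and $S(X)$ is closed in it. For any $X$, let $V(X)$ be the largest real vector space contained in $S(X)$. Exhausting $X$ by bounded sets, we see that
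\begin{equation}\label{eq:countable}
 S(X)/V(X)\quad\text{is countable.}
\end{equation}

For bounded $X$, let $\Syn(X)$ be the group of syndromes supported in $X$. Only finitely many distinct groups $S_z$ occur for $z\in X$, and $\Syn(X)$ is a closed subgroup of the product of their duals. It is therefore a compactly generated abelian Lie group.

\begin{lemma}\label{lem:baire}
If $A$ is countable and $X$ is bounded, then $\Syn(X)\cap\partial P(X')$ is open in $\Syn(X)$ for some bounded $X'$. In particular, the neutral syndromes are closed in $\Syn(X)$.
\end{lemma}
\begin{proof}
Let $X'$ run through an exhausting sequence of discs. The subgroups $\Syn(X)\cap\partial P(X')$ are $\sigma$-compact, and countably many of their cosets cover $\Syn(X)$. By Baire's theorem one of them has an interior point.
\end{proof}

\subsection{Cutting Operators and Syndromes}

\begin{lemma}\label{lem:far}
Suppose that $\partial p$ is supported in a connected set $X$ and that $s\in S$ vanishes on $X^\ell$. Then $\omega(p,s)=0$.
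\end{lemma}
\begin{proof}
By \ref{C2}, $\partial p=\partial p'$ with $p'\in P(X^\ell)$.
\end{proof}

The following is a local form of the cleaning of operators \cite{BT}.

\begin{lemma}[Cleaning]\label{lem:clean}
Let $p\in P$ and let $\Omega\subset\R^2$ be disjoint from $\supp\partial p$. Let $X$ be a connected set which contains all boundary points of $\Omega$ lying in $(\supp p)^{2r}$. Then there is $s\in S$ such that $s-p|_\Omega\in P(X^{r+\ell})$.
\end{lemma}
\begin{proof}
If $z\in\supp\partial(p|_\Omega)$, then the disc $\{z\}^r$ meets $\Omega\cap\supp p$ and is not contained in $\Omega$. So it meets $X$. By \ref{C2} for the connected set $X^r$, we have $\partial(p|_\Omega)=\partial p'$ with $p'\in P(X^{r+\ell})$. Then $s=p|_\Omega-p'$ lies in $S^\perp=S$.
\end{proof}

\begin{lemma}\label{lem:separate}
Let $\sigma$ be a neutral syndrome whose support avoids the horizontal band $\{-3\le y\le-1\}$. Then $\sigma=\sigma_-+\sigma_+$ for syndromes whose supports are the parts of $\supp\sigma$ below and above the band.
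\end{lemma}
\begin{proof}
For $R>0$, the complement of $[-R,R]\times[-3,-1]$ is connected. Let $p_R$ be an operator with syndrome $\sigma$ supported within distance $\ell$ of it, and let $p'_R$ be its restriction to $\{y\le-2\}$. For $|z|<R-1$, the syndrome $\partial p'_R$ agrees on $S_z$ with $\sigma$ if $z$ is below the band, and vanishes on $S_z$ otherwise. Since the $S_z$ generate $S$, the value $\partial p_R'(s)$ is eventually constant for every $s\in S$. The limit is $\sigma_-$.
\end{proof}

\section{T-Junctions and a Coisotropic Subgroup}

\subsection{Three Windows}

Indices $k$ run through $1,2,3$ and are read modulo $3$. Put $x_1=20$, $x_2=0$ and $x_3=-20$. We define the \textbf{wall} $W_k$, the \textbf{window} $\Gamma_k$ and its surroundings $\Gamma_k^+$ by
\begin{align*}
 W_k&=\{|x-x_k|\le1,\ y\ge1\},\\
 \Gamma_k&=\{|x-x_k|\le1,\ y\ge-5\},\\
 \Gamma_k^+&=\{|x-x_k|\le5,\ y\ge-6\}.
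\end{align*}
We also need the vertical band with the wall removed, $\Pi_k=\{|x-x_k|\le3\}\setminus W_k$.

Since $\Gamma_k\setminus W_k$ is bounded, the restrictions to $\Gamma_k$ of the elements of $V(\Pi_k\cap\{y\ge-7\})$ form a finite-dimensional vector space. Fix $h\ge3$ so large that, for each $k$, all of these restrictions come from
\[
 V_k=V(\Pi_k\cap\{-7\le y\le h\}).
\]
Finally, put
\[
 U=[-30,30]\times[-10,h],\qquad B=[-29,29]\times[-9,0],\qquad C=[-20,20]\times[-5.5,-4.5].
\]
These regions are shown in Figure~\ref{fig}. Annihilators of subgroups of $P(U)$ will be taken in $P(U)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.19cm,y=0.22cm]
 \fill[gray!15] (-29,-9) rectangle (29,0);
 \draw (-30,-10) rectangle (30,6);
 \foreach \a/\k in {20/1,0/2,-20/3}{
  \fill[gray!60] (\a-1,1) rectangle (\a+1,8);
  \draw (\a-1,8)--(\a-1,-5)--(\a+1,-5)--(\a+1,8);
  \draw[dashed] (\a-5,8)--(\a-5,-6)--(\a+5,-6)--(\a+5,8);
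  \draw[very thick] (\a,-5)--(\a,2);
  \fill (\a,2) circle (2pt);
  \node at (\a,9.2) {$W_{\k}$};
 }
 \draw[very thick] (-20,-5)--(20,-5);
 \node at (10,-3.7) {$C$};
 \node at (-10,-7.6) {$B$};
 \node at (28,4.5) {$U$};
\end{tikzpicture}
\caption{The walls (dark), the windows (outlined), their surroundings (dashed) and a T-junction (thick).}
\label{fig}
\end{figure}

\subsection{Bulk Stabilizers}

We now choose the stabilizers that will be imposed in $U$. Put $K_k=S(\Pi_k\cap\{y\le h\})$. This region is unbounded below, which will let us cut an element of $K_k$ along the middle of the band without leaving $K_k$.

\begin{definition}\label{def:N}
Let $N_k$ be the group of stabilizers supported in $\{|x-x_k|\le4,\ -8\le y\le h\}$ which agree on $\{y\ge-7\}$ with some element of $K_k$. The group of \textbf{bulk stabilizers} is
\[
 N=N_1+N_2+N_3+\sum_{z\in B}S_z\ \subset\ S(U).
\]
\end{definition}

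We do not need $N$ to be closed. Its elements vanish on all three walls, and the syndrome of an element of $N^\perp$ is supported outside $B$. We record three more properties.
\begin{enumerate}[label=(N\arabic*)]
 \item\label{N1} $N_k$ contains $V_k$, and it contains $S_z$ for all $z=(x,y)\in B$ with $|x-x_k|\le2$ and $y\ge-7$.
 \item\label{N2} Every element of $N$ agrees on $\Gamma_k$ with an element of $N_k$, and $N_k$ vanishes on the other two windows.
 \item\label{N3} Every element of $K_k$ agrees on $\{y\ge-7\}$ with an element of $N_k$.
\end{enumerate}
The first is immediate, and it implies the second. For the third, apply Lemma~\ref{lem:clean} to $\Omega=\{y\ge-7.5\}$, with $X$ the segment $\{|x-x_k|\le3.5,\ y=-7.5\}$.

Consider the closed subgroups
\begin{align*}
 Y_k&=\{p\in P(U)\mid p|_{W_k}=0,\ \supp\partial p\cap\Gamma_k^+=\emptyset\},\\
 F_k&=\{p\in Y_k\mid p|_{\Gamma_k}=0\}.
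\end{align*}
Note that $N\subset Y_k$, and that $F_k$ contains every operator in $P(U)$ which vanishes on $(\Gamma_k^+)^r$. The identity component $Y_k^0$ is a real vector space and is open in $Y_k$. The next lemma is the source of all the closedness that we will need.

\begin{lemma}\label{lem:open}
We have $Y_k^0=V_k+(F_k\cap Y_k^0)$. Hence $N+F_k$ is open in $Y_k$ and closed in $P(U)$.
\end{lemma}
\begin{proof}
Let $p\in Y_k^0$ and $\lambda\in\R$. Apply Lemma~\ref{lem:clean} to $\lambda p$ and $\Omega=\{|x-x_k|\le2,\ y\ge-6\}$, with $X$ the boundary of $\Omega$. We get a stabilizer $s_\lambda$ which agrees with $\lambda p$ on $\Gamma_k$. In particular it vanishes on $W_k$, so it is supported in $\Pi_k\cap\{y\ge-7\}$.

By \eqref{eq:countable}, there are $\lambda\ne\lambda'$ with $s_\lambda-s_{\lambda'}\in V(\Pi_k\cap\{y\ge-7\})$. Dividing by $\lambda-\lambda'$ gives an element of this vector space which agrees with $p$ on $\Gamma_k$. By the choice of $h$, there is such an element $v$ in $V_k$. Then $p-v\in F_k\cap Y_k^0$.
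\end{proof}

\subsection{The Hyperbolic Group}

Let $H=P(U)^3/\mathrm{diagonal}$. For $t=(t_1,t_2,t_3)\in H$ put $u_k(t)=t_{k+1}-t_{k-1}$, and define
\[
 b(t,t')=\sum_k\omega\big(t_k,u_k(t')\big).
\]
This is a well-defined symmetric pairing. In the bosonic case it is the polarization of
\[
 q(t)=\omega(t_1,t_2)+\omega(t_2,t_3)+\omega(t_3,t_1),
\]
the form used by Kashiwara to define the Maslov index \cite{LV}. Choosing representatives with $t_3=0$ identifies $H$ with $P(U)\times P(U)$, where $b(t,t')=\omega(t_1,t_2')+\omega(t_1',t_2)$ and $q(t)=\omega(t_1,t_2)$. So $H$ is self-dual and hyperbolic. All statements about $q$ below refer to the bosonic case.

Let $\iota_k\colon P(U)\to H$ be the inclusion of the $k$-th slot. Then $b(\iota_kp,t)=\omega(p,u_k(t))$. In particular, each slot is Lagrangian and $q$ vanishes on it, while $b(\iota_kp,\iota_jp')=\pm\omega(p,p')$ for $j\neq k$. We write $\mathbf N=\sum_k\iota_kN$ and define
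\begin{align*}
 G_{\max}&=\{t\in H\mid u_k(t)\in Y_k\cap N^\perp\text{ for all }k\},\\
 G_{\min}&=\{t\in H\mid u_k(t)\in (N+F_k)\cap N^\perp\text{ for all }k\}.
\end{align*}

\begin{prop}\label{prop:coiso}
Every subgroup $G$ with $G_{\min}\subset G\subset G_{\max}$ is closed and coisotropic, and $q$ vanishes on $G^\perp$.
\end{prop}
\begin{proof}
The group $G_{\max}$ is closed, and $G_{\min}$ is open in it by Lemma~\ref{lem:open}. So $G$ is open in $G_{\max}$, and hence closed in $H$. Put
\begin{equation}\label{eq:I}
 M_k=(N+F_k)^\perp,\qquad I=\mathbf N+\sum_k\iota_kM_k .
\end{equation}
Since $N+F_k$ is closed, $I^\perp=G_{\min}$. An element of $M_k$ is orthogonal to all operators in $P(U)$ vanishing on $(\Gamma_k^+)^r$, so it is supported in $(\Gamma_k^+)^r$. Therefore $M_k\subset F_j\cap N^\perp$ for $j\ne k$, which gives $I\subset G_{\min}$. It follows that
\[
 G^\perp\subset G_{\min}^\perp=\overline I\subset G_{\min}\subset G .
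\]
Finally, $I$ is generated by pairwise orthogonal elements of single slots, so $q$ vanishes on $\overline I$.
\end{proof}

\subsection{T-Junctions}

Let $D_k\subset W_k$ be the disc of radius $\ell$ about $(x_k,2)$, and put $X_k=C\cup(\{x_k\}\times[-5,2])\cup D_k$.

\begin{definition}
A \textbf{T-junction} is a triple of operators $\tau_k\in P(X_k^\ell)$ such that $\partial\tau_k=\sigma-\sigma_k$, where $\sigma$ is supported in $C$ and does not depend on $k$, and $\sigma_k$ is supported in $D_k$. Its \textbf{type} is the class of $\sigma$ in $A$. We denote the image of the group of T-junctions in $H$ by $\Tj$.
\end{definition}

By \ref{C3} and \ref{C2}, every syndrome supported in $C$ is the $\sigma$ of some T-junction. In particular, every type occurs.

\begin{lemma}\label{lem:wall}
If $\sigma_k$ is supported in $D_k$ and $s\in S$ vanishes on $W_k$, then $\sigma_k(s)=0$. Consequently $\Tj\subset G_{\max}$.
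\end{lemma}
\begin{proof}
Choose a syndrome $\sigma'$ in the class of $\sigma_k$ supported within distance $\ell$ of $(x_k,R)$, with $R$ so large that $\sigma'(s)=0$. By \ref{C2}, $\sigma_k-\sigma'=\partial p$ with $p\in P(W_k)$. This proves the first claim.

For a T-junction, $\tau_i-\tau_j$ has the syndrome $\sigma_j-\sigma_i$, so it is orthogonal to $N$. It vanishes on the third wall, and its syndrome avoids the surroundings of the third window.
\end{proof}

We next describe operators in a single slot which do not interact with T-junctions. Consider the connected sets
\begin{align*}
 \Delta_1&=\R^2\setminus\big(B\cup\{-25\le x\le5,\ y\ge0\}\big),\\
 \Delta_2&=\{|x|<15,\ y>0\},\\
 \Delta_3&=\R^2\setminus\big(B\cup\{-5\le x\le25,\ y\ge0\}\big).
\end{align*}
Thus $\Delta_k$ contains $D_k$, and it avoids $B$ and $\Gamma_j^+$ for $j\neq k$. Define
\[
 E_k=\{e\in N^\perp\mid \supp\partial e\subset\Delta_k,\ \ e|_{W_j}=0\text{ for }j\ne k\}.
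\]

\begin{lemma}\label{lem:E}
\begin{enumerate}
 \item $\iota_kE_k$ is contained in $G_{\max}$ and is orthogonal to $\Tj$.
 \item Suppose that $e_1,e_2,e_3\in P(U)$ satisfy $\supp\partial e_k\subset\Delta_k$, $e_k|_{W_j}=0$ and $e_k-e_j\in N^\perp$ for all $j\neq k$. Then $e_k\in E_k$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion in the first part follows from the definitions. Let $e\in E_k$, let $\tau$ be a T-junction, and let $i,j$ be the other two indices. Let $\gamma$ consist of the discs $D_i$ and $D_j$, the vertical segments from their centres to the height $h+1$, and the horizontal segment joining the two upper ends. By \ref{C2} and \ref{C1},
\[
 \tau_i-\tau_j=p+s,\qquad p\in P(\gamma^\ell),\quad s\in S .
\]
The operator $e$ vanishes on $W_i$, on $W_j$ and above the height $h$, so $\omega(e,p)=0$. The stabilizer $s$ is supported in $(X_i\cup X_j\cup\gamma)^\ell$. For $k=1,3$ this set has distance more than $\ell$ from $\Delta_k$. For $k=2$ it has distance more than $\ell$ from the connected set $\Delta_2\cap\{y\le h+r\}$, which contains $\supp\partial e$. In both cases $\omega(e,s)=0$ by Lemma~\ref{lem:far}.

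For the second part, the three characters $\omega(e_k,-)$ agree on $N$. They vanish on $S_z$ for $z\in B$. They also vanish on $N_j$, by Lemma~\ref{lem:far} applied to $e_k$ and $\Delta_k$ for any $k\ne j$.
\end{proof}

\begin{lemma}\label{lem:spin}
For T-junctions $\tau$ and $\tau'$, the values $b(\tau,\tau')$ and $q(\tau)$ depend only on their types.
\end{lemma}
\begin{proof}
Let $\tau$ have type zero. Then $\sigma=\partial p$ with $p\in P(C^\ell)$, and $\sigma_k=\partial p_k$ with $p_k\in P(D_k^\ell)$. By Lemma~\ref{lem:E}, the operators $e_k=\tau_k-p$ lie in $E_k$, and $\tau=\sum_k\iota_ke_k$ is orthogonal to $\Tj$. Moreover $e_k=s_k-p_k$ with $s_k\in S(X_k^\ell)$. For $j\neq k$ the support of $p_k$ is disjoint from those of $s_j$ and $p_j$. So $\omega(e_k,e_j)=0$, and $q(\tau)=0$.
\end{proof}

\begin{definition}
The \textbf{braiding} of two anyons is the value of $b$ on T-junctions of these types. We denote its radical by $\rad A$. In the bosonic case, the \textbf{spin} $\theta(a)$ is the value of $q$ on a T-junction of type $a$.
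\end{definition}

This is the usual formula of Levin and Wen for three strings with a common end, in counterclockwise order \cite{LW,Haah}. Since $\ell$ may be increased, the junction can be taken arbitrarily large. By Lemma~\ref{lem:encode}, encoding in oscillators does not change these values. If there are Majorana modes, odd operators count as local, so $A$ is the group of anyons modulo the physical fermion.

\section{Anyons as a Reduction}

Our aim is to cover $G_{\min}$ by $\Tj$ and two isotropic subgroups orthogonal to $\Tj$. We first obtain three such subgroups, one in each slot, and then divide the middle one between its neighbours.

\subsection{Separating the Slots}

Let $E_1'\subset E_1$, $E_2'\subset E_2$ and $E_3'\subset E_3$ be defined by the additional conditions
\begin{align*}
 e\in E_1'&:\quad e\text{ vanishes on }[-21,1]\times[-4,\infty),\\
 e\in E_2'&:\quad e\text{ is supported in }[-20.2,20.2]\times[-6,\infty),\\
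 e\in E_3'&:\quad e\text{ vanishes on }[-1,21]\times[-4,\infty).
\end{align*}

\begin{prop}\label{prop:slots}
We have $G_{\min}\subset\Tj+\mathbf N+\sum_k\iota_kE_k'$.
\end{prop}
\begin{proof}
Let $t\in G_{\min}$. By \ref{N2}, $u_k(t)$ agrees on $\Gamma_k$ with some $n_k\in N_k$. Subtracting $\sum_k\iota_{k+1}n_k$, we may assume that $u_k(t)\in F_k$ for all $k$. Choose the representative with $t_2=0$. Then $t_1,t_3\in N^\perp$, and
\[
 t_3\in F_1,\qquad t_3-t_1\in F_2,\qquad t_1\in F_3 .
\]
Define
\[
 d=t_3|_{[0,20]\times[-5,\infty)}+t_1|_{[-20,0)\times[-5,\infty)} .
\]
In the half-plane $\{y\ge-5\}$, the operator $d$ agrees with $t_3$ for $-1\le x\le21$, agrees with $t_1$ for $-21\le x\le1$, and vanishes for $|x|\ge19$. The syndromes of $t_3$ and $t_1$ avoid $B\cup\Gamma_1^+$ and $B\cup\Gamma_3^+$, respectively. Hence $\supp\partial d\subset C\cup\Delta_2$. By Lemma~\ref{lem:separate},
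\[
 \partial d=-\sigma+\sigma',\qquad\supp\sigma\subset C,\quad\supp\sigma'\subset\Delta_2 .
\]
Choose a T-junction $\tau$ with this $\sigma$, and put $e_k=t_k-d-\tau_k$. Then $t=\tau+\sum_k\iota_ke_k$ in $H$, and
\[
 \partial e_k=\partial t_k-\sigma'+\sigma_k .
\]

For $k=2$ this syndrome is supported in $\Delta_2$. For $k=1$ it vanishes on $S_z$ for $z\in B$. It also vanishes on $S_z$ for $z\in\{-25\le x\le5,\ y>0\}$, because there $\sigma'=\partial d=\partial t_1$. Indeed, both are zero for $x\le-15$, the operators $d$ and $t_1$ agree near $z$ for $-15\le x\le0$, and $\partial d=\partial t_3=\partial t_1$ for $0\le x\le5$. So $\supp\partial e_1\subset\Delta_1$, and symmetrically $\supp\partial e_3\subset\Delta_3$.

The description of $d$ shows that each $e_k$ vanishes on the other two walls and satisfies the additional condition defining $E_k'$. The differences $e_k-e_j$ lie in $N^\perp$, since $t,\tau\in G_{\max}$. By Lemma~\ref{lem:E}, $e_k\in E_k'$.
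\end{proof}

\subsection{Cutting the Middle Slot}

\begin{prop}\label{prop:cut}
We have $E_2'\subset(E_2\cap E_1'^{\,\perp})+(E_2\cap E_3'^{\,\perp})$.
\end{prop}
\begin{proof}
Let $e\in E_2'$. Apply Lemma~\ref{lem:clean} to $e$ and $\Omega=\{y\le-3\}$, with $X=[-20.5,20.5]\times\{-3\}$. The resulting stabilizer is supported in $[-21,21]\times[-6,-2.8]$. It lies in $E_2$, and it is orthogonal to $E_1'$ by Lemma~\ref{lem:far}. After subtracting it, we are left with $e\in E_2$ such that
\begin{equation}\label{eq:suppe}
 \supp e\subset[-21,21]\times[-3.2,\infty).
\end{equation}
Write $e=e_-+e_+$, with $e_-=e|_{\{x<0\}}$. These two halves need not be orthogonal to $N$, and we will correct them. Put
\[
 \chi=\omega(e_-,-)|_N,\qquad \Gamma=\{|x|\le1,\ y\ge-4\},\qquad F=\{p\in Y_2\mid p|_\Gamma=0\}\supset F_2 .
\]

\noindent\textbf{The character $\chi$ vanishes on $N\cap F$.}
Let $n\in N$ vanish on $\Gamma$. By \ref{N1}, we can write $n=n'+n''$, where $n'\in N_2$ and $n''$ is a sum of elements of $N$, each supported in $\{x<-1\}$, in $\{x>1\}$ or in $\{y<-6\}$. On an element of the first kind, $\chi$ equals $\omega(e,-)$, which vanishes on $N$. Elements of the other two kinds are disjoint from $e_-$. So $\chi(n)=\chi(n')$, and $n'$ vanishes on $\Gamma$.

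Let $\kappa\in K_2$ agree with $n'$ on $\{y\ge-7\}$. Since $\kappa$ vanishes on $\Gamma$, we can apply Lemma~\ref{lem:clean} to $\kappa$ and $\Omega=\{x<0\}$, with $X=\{x=0,\ y\le-3.8\}$. We get a stabilizer $\kappa_-$ which differs from $\kappa|_{\{x<0\}}$ only on $\{|x|\le0.2,\ y\le-3.6\}$. Hence $\kappa_-\in K_2$. By \ref{N3}, it agrees on $\{y\ge-7\}$ with some $n_-\in N_2$. Using \eqref{eq:suppe}, we find
\[
 \chi(n')=\omega(e,\kappa|_{\{x<0\}})=\omega(e,\kappa_-)=\omega(e,n_-)=0 .
\]

\noindent\textbf{The correction.}
We can now define a character of $N+F$ by $n+f\mapsto\chi(n)$. By Lemma~\ref{lem:open}, $N+F$ is closed in $P(U)$ and contains $Y_2^0$ as an open subgroup. The character is continuous on $Y_2^0$, because its composition with the linear surjection $V_2\times(F_2\cap Y_2^0)\to Y_2^0$ is continuous. So it is continuous on $N+F$, and it extends to a character $\omega(p,-)$ of $P(U)$. Since $p$ is orthogonal to $F$, it is supported in $(\Gamma_2^+)^r$.

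The operators $e_--p$ and $e_++p$ have sum $e$ and are orthogonal to $N$. On the half-planes $\{x\le-14\}$ and $\{x\ge14\}$ each of them agrees with $e$ or with $0$, and both are supported in $\{y\ge-7\}$. So they vanish on $W_1$ and $W_3$, and their syndromes, which avoid $B$, are supported in $\Delta_2$. Thus both lie in $E_2$.

Finally, $E_1'$ and $E_3'$ are contained in $F$, so they are orthogonal to $p$. By \eqref{eq:suppe}, elements of $E_1'$ vanish on $\supp e_-$, and elements of $E_3'$ vanish on $\supp e_+$. Therefore $e_--p$ is orthogonal to $E_1'$, and $e_++p$ is orthogonal to $E_3'$.
\end{proof}

\subsection{The Reduction Theorem}

\begin{theorem}\label{thm:main}
There is a closed isotropic subgroup $J\subset H$ and an isomorphism
\[
 A/\rad A\cong J^\perp/J
\]
which takes the braiding to $b$. In the bosonic case, $q$ vanishes on $J$, the spin vanishes on $\rad A$, and the isomorphism takes $\theta$ to $q$. If $A$ is countable, then $\rad A=0$.
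\end{theorem}
\begin{proof}
Put
\begin{align*}
 G^+&=\mathbf N+\iota_1E_1'+\iota_2(E_2\cap E_1'^{\,\perp}),\\
 G^-&=\iota_3E_3'+\iota_2(E_2\cap E_3'^{\,\perp}),\\
 G&=\Tj+G^++G^- .
\end{align*}
Each of $G^\pm$ is generated by pairwise orthogonal elements of single slots. So it is isotropic and $q$ vanishes on it. By Lemmas~\ref{lem:wall} and~\ref{lem:E}, both are orthogonal to $\Tj$, and $G\subset G_{\max}$. By Propositions~\ref{prop:slots} and~\ref{prop:cut}, $G_{\min}\subset G$. Hence $G$ is closed and coisotropic by Proposition~\ref{prop:coiso}.

Let $J=G^++G^\perp$. This group is isotropic, and $q$ vanishes on it. Since $G$ is closed, we have $J^\perp=(G^+)^\perp\cap G$. If $\tau+g^++g^-$ is orthogonal to $G^+$, then $g^-$ is orthogonal to $G^+$, $G^-$ and $\Tj$, and so $g^-\in G^\perp$. Thus
\[
 J^\perp=\Tj+J .
\]
If $\tau\in\Tj$ is orthogonal to $\Tj$, then $\tau\in G^\perp\subset J$. It follows that $J=J^\perp\cap\Tj^\perp$, so $J$ is closed. It also follows that
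\[
 J^\perp/J=\Tj/(\Tj\cap\Tj^\perp)\cong A/\rad A ,
\]
where the last isomorphism is given by Lemma~\ref{lem:spin} and is compatible with the forms.

\smallskip
\noindent\textbf{Non-degeneracy.}
Suppose that $A$ is countable, and let $\tau$ be a T-junction with type in $\rad A$. Then $\tau\in G^\perp\subset\overline I$, in the notation of \eqref{eq:I}. So $\tau_1-\tau_2$ lies in the closure of $N+M_1+M_2$. Put $X=U\cap(\Gamma_1^+)^r$.

We claim that $\sigma_1(s)=0$ for every $s\in S$ which vanishes on $X$. Apply Lemma~\ref{lem:clean} to $s$, the region $\Omega=\{|x|\le7,\ y\ge-8\}$ and its whole boundary. We get $s'\in S$ which vanishes on $X\cup W_1$, such that $s-s'$ vanishes on $X\cup(\Gamma_2^+)^r$. Then $s-s'$ is orthogonal to $N+M_1+M_2$, and therefore to $\tau_1-\tau_2$. In other words,
\[
 \sigma_1(s-s')=\sigma_2(s-s').
\]
By Lemma~\ref{lem:wall}, both $\sigma_1(s')$ and $\sigma_2(s-s')$ vanish, which proves the claim.

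Every character of $\Syn(X^r)$ is the evaluation at a stabilizer $s$. If it vanishes on $\partial P(X)$, then $s$ vanishes on $X$. By the claim, $\sigma_1$ lies in the closure of $\partial P(X)$. By Lemma~\ref{lem:baire}, $\sigma_1$ is neutral, so $\tau$ has type zero.
\end{proof}

\begin{remark}\label{rem:closed}
It is essential that $G$ itself is closed. In $\R$ with the form $q(x)=x^2/2$ modulo $1$, the isotropic subgroups $\sqrt2\,\Z$ and $2\Z$ have a dense sum, although the form is definite.
\end{remark}

\subsection{Achirality and Gapped Boundaries}

The dyons of $\R^n$ gauge theory form the group $\R^n\times\R^n$ of fluxes and charges, with spin $(\phi,\epsilon)\mapsto\phi\cdot\epsilon$ modulo $1$. Condensing a closed subgroup $J$ of bosons leaves the theory $J^\perp/J$, see \cite{MECW,QS}. An even lattice $\Lambda$ with Gram matrix $K$ defines the theory $\Lambda^\vee/\Lambda$ with spin $\frac12\langle a,a\rangle$.

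\begin{theorem}[Achirality]\label{thm:achiral}
Let $(A,\theta)$ be the anyon theory of a topological stabilizer code on oscillators, rotors and qudits.
\begin{enumerate}
 \item The group $\rad A$ consists of bosons, and $(A/\rad A,\theta)$ is obtained from an $\R^n$ gauge theory by condensing a closed subgroup of bosons.
 \item If $A$ is countable, then it is finite, and $(A,\theta)$ is given by a non-degenerate even $K$-matrix of signature zero. In particular,
 \[
  \sum_{a\in A}e^{2\pi i\theta(a)}=\sqrt{|A|}.
 \]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:encode}, we may assume that there are only oscillators. Then $P(U)\cong\R^n$, and $q$ is the reduction modulo $1$ of a real quadratic form on $H$ isomorphic to $\phi\cdot\epsilon$. So the first part is Theorem~\ref{thm:main}.

Suppose that $A$ is countable, so that $A\cong J^\perp/J$. The identity component $J^0$ is a real subspace, and it is orthogonal to $J^\perp$ for the real-valued form. Let $H'$ be the real orthogonal complement of $J^0$ modulo $J^0$. This is a non-degenerate real quadratic space of signature zero. The group $\Lambda=J/J^0$ is a discrete subgroup of $H'$ on which the quadratic form takes integer values, and $J^\perp/J=\Lambda^\vee/\Lambda$.

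This quotient is countable only if $\Lambda$ spans $H'$. So $\Lambda$ is a non-degenerate even lattice of signature zero. The last statement is Milgram's formula, by which the Gauss sum of an even lattice of signature $c$ equals $\sqrt{|\Lambda^\vee/\Lambda|}\,e^{2\pi ic/8}$ \cite[Appendix~4]{MH}.
\end{proof}

Qi and Shirley \cite{QS} construct a periodic code for every $K$-matrix of signature zero. Theorem~\ref{thm:achiral} is the converse that they conjectured.

\begin{example}
The semion theory, the two theories with $A=\Z/3$ and the three-fermion theory have $c=1$, $c=\pm2$ and $c=4$. None of them is the anyon theory of a bosonic topological stabilizer code, on any arrangement of sites in the plane.
\end{example}

An abelian anyon theory admits a gapped boundary if it has a Lagrangian subgroup. In the bosonic case this subgroup must consist of bosons, and in the fermionic case only the braiding matters \cite{KS,Levin}.

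\begin{theorem}[Gapped boundaries]\label{thm:gapped}
The anyon group of a topological stabilizer code on qudits and Majorana modes is finite, has a non-degenerate braiding, and contains a Lagrangian subgroup. If there are no Majorana modes, this subgroup can be chosen to consist of bosons.
\end{theorem}
\begin{proof}
There are only countably many syndromes. So Theorem~\ref{thm:main} gives $\rad A=0$ and $A\cong J^\perp/J$, and now $H$ is finite. Apply Lemma~\ref{lem:reduced} to the Lagrangian subgroup $\iota_1P(U)$, on which $q$ vanishes in the bosonic case.
\end{proof}

\appendix
\section{Appendix}

\subsection{Periodic Codes}

We check that Definition~\ref{def:code} covers the usual translation-invariant setting. The encoding in Lemma~\ref{lem:encode} preserves periodicity, condition \ref{C1} and the anyon group, so it is enough to consider phase spaces without rotors. Lemma~\ref{lem:baire} uses only \ref{C1}.

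\begin{prop}\label{prop:periodic}
Suppose that the sites, the phase spaces and $S$ are invariant under a lattice of translations $\Z^2$. If $S$ satisfies \ref{C1} and $A$ is finite, then \ref{C2} and \ref{C3} hold for some $\ell$.
\end{prop}
\begin{proof}
Some disc supports representatives of all classes. Translations permute the classes, so \ref{C3} holds. We prove \ref{C2} in four steps. By periodicity, the bounds in the first two steps depend only on the diameter of $X$.

\smallskip
\noindent\textbf{Bounded sets.}
Let $X$ be bounded. The quotient of $\Syn(X)$ by an open subgroup is finitely generated, so increasing chains of open subgroups stabilize. By Lemma~\ref{lem:baire}, there is therefore a bounded $X'$ such that all neutral elements of $\Syn(X)$ lie in $\partial P(X')$. The same argument, applied to the $\sigma$-compact subgroups $S(X)\cap\sum_{|z|\le R}S_z$, shows that $S(X)\subset\sum_{|z|\le R}S_z$ for some $R$.

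\smallskip
\noindent\textbf{Cleaning a bounded set.}
For bounded $X$ there is a bounded $X''$ such that every operator $p$ whose syndrome avoids $X''$ agrees on $X$ with a stabilizer. To see this, choose $X'\supset X$ as in the first step for the set $X^r$, and choose $X''$ with $S(X')\subset\sum_{z\in X''}S_z$. The map $\partial$ sends the closed group
\[
 Z=\{p'\in P(X')\mid\supp\partial p'\subset X^r\}\supset P(X)
\]
onto the closed group of neutral elements of $\Syn(X^r)$, with kernel $S(X')$. The character $\omega(-,p)$ of $Z$ vanishes on this kernel. So it descends to the image and extends to $\Syn(X^r)$, where it is the evaluation at some $s\in S$. Then $\omega(p',p-s)=0$ for all $p'\in P(X)$, as required.

\smallskip
\noindent\textbf{Relations are local.}
Let $\mathcal F$ be the direct sum of the groups $S_z$, with one summand for each non-empty set of sites that is cut out by a disc $\{z\}^r$. The sum $\mathcal F^0$ of their identity components is a finitely generated $\R[\Z^2]$-module, and $\mathcal F/\mathcal F^0$ is a finitely generated $\Z[\Z^2]$-module. The kernel of $\mathcal F\to S$ meets $\mathcal F^0$ in an $\R[\Z^2]$-submodule. Both rings are Noetherian, so this kernel is generated as a group by relations of uniformly bounded diameter.

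Hence there is $\rho$ with the following property. If the support of a syndrome is divided into parts at mutual distance more than $\rho$, then the syndrome is a sum of syndromes supported in these parts.

\smallskip
\noindent\textbf{Connected sets.}
Let $\sigma=\partial p$ be supported in a connected set $X$. Take a square grid with mesh much larger than $\rho$ and $r$. For each square $Q$, let $Q^-$ be the set of its points at distance more than $3r$ from its boundary. If $Q$ is further than a fixed constant from $X$, then $p$ agrees on $Q^-$ with a stabilizer, by the second step. Write this stabilizer as a sum of elements of the groups $S_z$, and discard the terms which vanish on $Q^-$. What remains is supported inside $Q$. After subtracting finitely many such stabilizers, we may assume that far from $X$ the operator $p$ is supported within $3r$ of the grid lines.

Let $p'$ be the restriction of $p$ to the union of those squares of the dual grid which lie within a larger fixed distance of $X$. Then $\partial p'-\sigma$ is supported near the midpoints of the grid edges which cross the boundary of this union. By the third step, it is a finite sum of syndromes, each supported in a disc of fixed radius at bounded distance from $X$.

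Join each of these discs to a base point of $X$ by a chain of points at bounded distance from $X$, with steps of length at most $1$. Using \ref{C3} and the first step, we can move each summand along its chain by subtracting syndromes of operators supported at bounded distance from $X$. We are left with a neutral syndrome in a disc of fixed radius about the base point, and the first step applies once more.
\end{proof}

\end{document}
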